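\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\sS}{\mathsf S}
\newcommand{\sM}{\mathsf M}
\newcommand{\sB}{\mathsf B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Quadratic interactions with a potential]{Quadratic interactions with a
potential: Short proofs of multilinear estimates and of scattering for NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives short proofs of the two theorems of Germain, Hani and Walsh
on nonlinear problems with a potential $V$: the Coifman--Meyer theorem for the
distorted Fourier transform, and small-data scattering for
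$i\partial_tu-\Delta u+Vu=\bar u^2$ on $\R^3$. For the first, the resolvent
identity replaces distorted low-frequency projections by Euclidean ones. This
removes both the hypothesis on Riesz transforms and the loss of integrability.
For the second, we write the normal form with the heat semigroup, so that
H\"older's inequality replaces all multilinear multiplier theory, and we
control weights by the pseudoconformal identity. No structure theory for the
wave operator is used, and less decay is required of $V$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The flat setting}
Consider the Cauchy problem
\begin{equation}\label{NLS}
i\partial_tu+Hu=\bar u^2,\qquad u(0)=u_0,\qquad H:=-\Delta+V,
\end{equation}
on $\R^3$, where $V$ is real. The nonlinearity sits at the Strauss exponent, so
its oscillations have to be used in order to construct global solutions. When
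$V=0$, this can be done by a normal form in the sense of Shatah \cite{Sh}; see
Germain, Masmoudi and Shatah \cite{GMS}. One divides by the phase of the
interaction, and bounds the resulting bilinear multipliers by the theorem of
Coifman and Meyer \cite{CM}.

\subsection{Earlier work with a potential}
Germain, Hani and Walsh \cite{GHW} carried out this program for large decaying
potentials. They proved a Coifman--Meyer theorem adapted to $H$
\cite[Theorem 1.1]{GHW}, and global existence and scattering for \eqref{NLS}
\cite[Theorem 1.2]{GHW}. Their proof of the second theorem uses the first. It
also uses commutator bounds extracted from Yajima's expansion of the wave
operator \cite{Ya}, a further family of multilinear estimates, and a case
analysis in frequency.

Later work has mostly extended the scope of these results. Yang \cite{Yg}
obtained a multilinear version of the first theorem; as in \cite{GHW}, it either
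assumes that a Riesz transform is bounded or loses integrability. The more
resonant nonlinearity $u^2$ was treated by L\'eger \cite{Le1,Le2} for small
potentials, and by Pusateri and Soffer \cite{PS} for large ones. The analysis in
\cite{PS} can also accommodate $\bar u^2$. It requires very smooth potentials
and data, and a detailed study of products of generalized eigenfunctions.

Our purpose is to prove both theorems of \cite{GHW} without this machinery. We
use no result of that paper.

\subsection{Normal forms through the heat flow}\label{sec:idea}
Let $e(x,\xi)$ be the distorted plane waves of $H$ on $\R^d$, and set
\begin{gather*}
\FF^\sharp f(\xi)=f^\sharp(\xi)
 :=(2\pi)^{-d/2}\int\overline{e(x,\xi)}f(x)\,dx,\\
\MM(\xi,\eta,\zeta):=(2\pi)^{-3d/2}\int e(x,\xi)e(x,\eta)e(x,\zeta)\,dx.
\end{gather*}
On the distorted Fourier side, Duhamel's formula for \eqref{NLS} involves the
distribution $\MM$ and the factor $e^{-is\phi}$, where
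$\phi=|\xi|^2+|\eta|^2+|\zeta|^2$. In \cite{GHW}, the region $s\phi\lesssim1$ is
cut off and the rest is integrated by parts in $s$. We keep this scale, but take
the cutoff to be $e^{-s\phi}$. The symbol of the normal form is then
\[
\frac{1-e^{-s\phi}}{\phi}
=\int_0^se^{-\tau|\xi|^2}e^{-\tau|\eta|^2}e^{-\tau|\zeta|^2}\,d\tau .
\]
The variables have separated. Thus the normal form is built from $e^{-\tau H}$
and pointwise products, and $\MM$ never appears. One inequality,
Lemma~\ref{lem:key}, bounds all the resulting terms in the weighted norm, for
small and large times alike. It puts the weight on only one factor; a one-sided
estimate plays a similar role in Liu's work on the flat planar problem
\cite{Liu}.

To estimate pointwise products, we must be able to pass between
$\partial_\xi f^\sharp$ and $xf$. A weighted bound for the wave operator allowing
this is stated in \cite[Section 3.3]{GHW} as a corollary of the commutator
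estimates; see also \cite{Be,Le2}. We prove the bound we need from the
pseudoconformal identity of Ginibre and Velo \cite{GV}. That identity is a
classical tool for scattering in weighted spaces (cf.\ \cite{HO}), and the
corresponding energy for $-\Delta+V$ underlies the commuting operators of
\cite{CGV,OPT}.

\subsection{Hypotheses on the potential $V$}

\subsubsection{Qualitative hypotheses}
Write $H_0=-\Delta$ and $\Omega_t=e^{itH}e^{-itH_0}$. We keep the hypotheses
{\bf H1}--{\bf H3} of \cite{GHW}, in the following form.
\begin{itemize}
\item {\bf H1, H2} \emph{Distorted Fourier analysis, with no discrete spectrum.}
The operator $H$ is self-adjoint with domain $H^2$, and $\FF^\sharp$ is a unitary
operator on $L^2$ that transforms $H$ into multiplication by $|\xi|^2$. The wave
operator $\Omega:=(\FF^\sharp)^{-1}\FF$ is the strong limit of $\Omega_t$ as
$t\to-\infty$.
\item {\bf H3} \emph{The operator $\Omega$ is bounded on $L^p$ for
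$1\le p\le\infty$.}
\end{itemize}

\subsubsection{Decay on $\R^3$}
For equation \eqref{NLS} we also assume
\begin{equation}\label{decay}
\langle x\rangle V\in L^2(\R^3).
\end{equation}
In \cite[Theorem 1.2]{GHW}, the hypotheses besides {\bf H1} and {\bf H2} are the
$W^{1,p}$ boundedness of $\Omega$ ({\bf H3*}) and Yajima's structure theory
({\bf H3**}). The latter contains {\bf H3}. As stated in
\cite[Sections 1.4.2 and 2.2]{GHW}, it is imposed in that theorem together with
Yajima's decay condition
\[
\|V\|_{L^2(B_1(x))}\lesssim\langle x\rangle^{-\delta}
\qquad\text{for some }\delta>11/2 .
\]
Already $\delta>5/2$ implies \eqref{decay}, so our hypotheses are weaker. For
example, by \cite{Ag,Be} they hold if $|V|\lesssim\langle x\rangle^{-\delta}$
with $\delta>5/2$, and $H$ has no eigenvalue and no resonance at zero.

\subsection{Results: The distorted Coifman--Meyer theorem}
A smooth function $m$ of $\Xi\in(\R^d)^n\setminus\{0\}$ is a Coifman--Meyer
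symbol in $n$ variables if
$|\partial^\alpha m(\Xi)|\le C_\alpha|\Xi|^{-|\alpha|}$ for all $\alpha$. Let
\[
T(f,g):=(\FF^\sharp_\xi)^{-1}\iint m(\xi,\eta,\zeta)f^\sharp(\eta)
g^\sharp(\zeta)\MM(\xi,\eta,\zeta)\,d\eta\,d\zeta .
\]

\begin{theorem}\label{thm:CM}
Let $d\ge2$, and let $V\in L^{d/2}(\R^d)$ satisfy {\bf H1}--{\bf H3}. Let $m$ be
a Coifman--Meyer symbol in the three variables $(\xi,\eta,\zeta)$, or in the two
variables $(\eta,\zeta)$. If $p,q,r\in(1,\infty)$ and
$\frac1p+\frac1q+\frac1r=1$, then
\[
\|T(f,g)\|_{L^{r'}}\lesssim\|f\|_{L^p}\|g\|_{L^q}.
\]
\end{theorem}

This contains both parts of \cite[Theorem 1.1]{GHW}. Part (i) there assumes in
addition that $\nabla H^{-1/2}$ is bounded on $L^p$, $L^q$ and $L^r$. Part (ii)
assumes {\bf H3*} and has a second term on the right.

Like \cite{GHW}, we use the Fourier series expansion of \cite{CM} and Green's
formula. The simplification is to make the low-frequency factors Euclidean
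\emph{before} differentiating them. The comparison of square functions that
permits this is in the spirit of Killip, Miao, Visan, Zhang and Zheng
\cite{KMVZZ}, who use heat kernel bounds where we use the resolvent identity.

\subsection{Results: Global existence and scattering}

\begin{theorem}\label{thm:NLS}
Let $V$ satisfy {\bf H1}--{\bf H3} and \eqref{decay}. There is $\epsilon_0>0$
such that, whenever
$\epsilon:=\|u_0\|_{H^1}+\|\partial_\xi u_0^\sharp\|_{L^2}<\epsilon_0$, problem
\eqref{NLS} has a solution $u\in C([0,\infty);H^1)$ whose profile $f=e^{-itH}u$
satisfies
\[
\|f\|_X:=\|f\|_{L^\infty_tH^1_x}+\|\partial_\xi f^\sharp\|_{L^\infty_tL^2_\xi}
\lesssim\epsilon .
\]
Moreover,
\[
\|u(t)\|_{L^p}\lesssim\epsilon\langle t\rangle^{-\frac32(1-\frac2p)}
\qquad\text{for }2\le p\le6,
\]
and $e^{it\Delta}u(t)$ converges in $L^2$ as $t\to\infty$.
\end{theorem}

These are all the conclusions of \cite[Theorem 1.2]{GHW}, for the same class of
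data.

\subsection*{Plan of the article}
Section~\ref{sec:lin} contains the linear estimates on $\R^3$.
Theorem~\ref{thm:CM} is proved in Section~\ref{sec:CM}, and
Theorem~\ref{thm:NLS} in Section~\ref{sec:NLS}. The two proofs are independent:
a reader interested only in \eqref{NLS} can skip Section~\ref{sec:CM}.

\subsection*{Notation}
We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$, and put
$\langle x\rangle=(1+|x|^2)^{1/2}$ and $D=-i\nabla$. The space $\Sigma$ has norm
$\|f\|_\Sigma=\|f\|_{H^1}+\|xf\|_2$. Constants in $\lesssim$ and $\sim$ may depend
on $V$, $m$ and the exponents. Distorted multipliers are defined by
$a(D^\sharp):=(\FF^\sharp)^{-1}a\FF^\sharp$. By {\bf H1}--{\bf H3} and duality,
for $f\in L^2$ and $1\le p\le\infty$,
\begin{equation}\label{transfer}
a(D^\sharp)=\Omega\,a(D)\,\Omega^*,\qquad
\|\Omega f\|_p\sim\|f\|_p\sim\|\Omega^*f\|_p .
\end{equation}

\section{Tools from the linear theory}\label{sec:lin}

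In this section $d=3$, and $V$ satisfies {\bf H1}--{\bf H3} and \eqref{decay}. By
H\"older's inequality, $V\in L^{3/2}$.

\subsection{Dispersive estimates on $\R^3$}
Recall the Galilean vector field
\begin{equation}\label{J}
J(t):=x-2it\nabla=e^{itH_0}xe^{-itH_0}
=-2it\,e^{-i|x|^2/4t}\,\nabla\,e^{i|x|^2/4t}.
\end{equation}
The last expression, with the Sobolev and Hardy inequalities, gives
\begin{equation}\label{hardy}
\|w\|_6+\big\||x|^{-1}w\big\|_2+\big\|\nabla|w|\big\|_2
\lesssim|t|^{-1}\|J(t)w\|_2,\qquad w\in\Sigma .
\end{equation}
We will make repeated use of the quantity
\[
Y(f):=\int_\R\|e^{itH}f\|_\infty\,dt .
\]

\begin{lemma}\label{lem:disp}
For $f\in H^1$, $t\ne0$ and $\tau,L>0$, the following hold.
\begin{enumerate}
\item[(a)] $\|H^{1/2}f\|_2=\|\nabla\Omega^*f\|_2\sim\|\nabla f\|_2$.
\item[(b)] $\|e^{-\tau H}f\|_\infty\lesssim
\min(\|f\|_\infty,\tau^{-1/4}\|f\|_6)$.
\item[(c)] $\|e^{itH}f\|_\infty\lesssim|t|^{-3/2}\|f\|_1$ and
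$\|e^{itH}f\|_6\lesssim|t|^{-1}\|x\Omega^*f\|_2$.
\item[(d)] $Y(f)\lesssim L^{3/4}\|\nabla f\|_2+L^{-1/4}\|x\Omega^*f\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality in (a) is the intertwining property. The squares of
$\|H^{1/2}f\|_2$ and $\|\nabla f\|_2$ differ by at most $\|V\|_{3/2}\|f\|_6^2$.
By Sobolev's inequality, $\|f\|_6\sim\|\Omega^*f\|_6$ is controlled by either of
these two norms. This proves (a). Parts (b) and (c) follow by \eqref{transfer}
from the case $V=0$, where the $L^6$ bound is given by \eqref{J} and
\eqref{hardy}.

By (a) and \eqref{transfer}, it also suffices to prove (d) for $V=0$. The
endpoint Strichartz estimate $\|e^{itH_0}g\|_{L^2_tL^6_x}\lesssim\|g\|_2$ of
\cite{KT} and the Gagliardo--Nirenberg inequality
$\|w\|_\infty^2\lesssim\|\nabla w\|_2\|\nabla w\|_6$ give the well-known bound
\[
\|e^{itH_0}f\|_{L^4_tL^\infty_x}\lesssim\|\nabla f\|_2 .
\]
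Hence $|t|\le L$ contributes $O(L^{3/4}\|\nabla f\|_2)$ to $Y(f)$. For $|t|>L$,
the explicit kernel of $e^{itH_0}$ shows that
$\|e^{itH_0}f\|_\infty=|2t|^{-3/2}\|e^{isH_0}\FF^{-1}f\|_\infty$ with
$s=-1/(4t)$. Therefore
\[
\int_{|t|>L}\|e^{itH_0}f\|_\infty\,dt
\lesssim\int_{|s|<1/L}|s|^{-1/2}\|e^{isH_0}\FF^{-1}f\|_\infty\,ds
\lesssim L^{-1/4}\|xf\|_2 ,
\]
by H\"older's inequality and the same $L^4_tL^\infty_x$ bound.
\end{proof}

\subsection{The pseudoconformal identity}

\begin{lemma}\label{lem:pc}
The group $e^{itH}$ preserves $\Sigma\cap H^2$. For $f$ in this space, uniformly
in $t\in\R$,
\[
\|x\Omega_t^*f\|_2\lesssim\|xf\|_2+Y(f),\qquad
\|xf\|_2\lesssim\|x\Omega_t^*f\|_2+Y(f).
\]
\end{lemma}

\begin{proof}
The function $u(t)=e^{itH}f$ is bounded in $H^2$. Since $[x,H]=2\nabla$,
\begin{equation}\label{xu}
xu(t)=e^{itH}xf+2i\int_0^te^{i(t-s)H}\nabla u(s)\,ds .
\end{equation}
(Commute first with $xe^{-\delta|x|^2}$, and let $\delta\to0$.) So
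$u(t)\in\Sigma$. Put
\[
E(t):=\|J(t)u\|_2^2+4t^2\int V|u|^2\,dx .
\]
We claim that
\begin{equation}\label{pc}
E(t)-E(0)=-4\int_0^ts\int V\big(|u|^2+x\cdot\nabla|u|^2\big)\,dx\,ds .
\end{equation}

Suppose first that $V\in C_c^\infty$ is any real potential and that $f$ is a
Schwartz function. With $j=\operatorname{Im}(\bar u\nabla u)$, we have
$\partial_t(Ju)=iHJu+2t(\nabla V)u$ and $\partial_t|u|^2=2\operatorname{div}j$.
Thus
\[
\frac{d}{dt}\|Ju\|_2^2=4t\int\nabla V\cdot(x|u|^2+2tj),\qquad
\frac{d}{dt}\int V|u|^2=-2\int\nabla V\cdot j .
\]
So $E'=4t\int(2V+x\cdot\nabla V)|u|^2$, and an integration by parts gives
\eqref{pc}.

In general, choose such $V_n$ and $f_n$ with $\langle x\rangle(V_n-V)\to0$ in
$L^2$ and $f_n\to f$ in $\Sigma\cap H^2$. Since $V_n$ is bounded in $L^2$, the
graph norms of $H_n=H_0+V_n$ are uniformly equivalent to the $H^2$ norm. Hence
$u_n=e^{itH_n}f_n$ is bounded in $H^2$. Duhamel's formula gives
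$\|(e^{itH_n}-e^{itH})w\|_2\lesssim|t|\|V_n-V\|_2\|w\|_{H^2}$, so the groups
converge strongly. Locally uniformly in time, we get $u_n\to u$ in
$H^1\cap L^\infty$ by interpolation, and then $xu_n\to xu$ in $L^2$ by
\eqref{xu}. We may therefore pass to the limit in \eqref{pc}.

Now, \eqref{J} and Lemma~\ref{lem:disp}(a) show that, for $t\neq0$,
\[
E(t)=4t^2\big\|H^{1/2}(e^{i|x|^2/4t}u)\big\|_2^2\sim\|J(t)u\|_2^2
=\|x\Omega_{-t}^*f\|_2^2 .
\]
By \eqref{pc} and \eqref{hardy},
\[
|E'(t)|\lesssim|t|\,\|xV\|_2\|u\|_\infty
\Big(\big\||x|^{-1}u\big\|_2+\big\|\nabla|u|\big\|_2\Big)
\lesssim\|u(t)\|_\infty E(t)^{1/2}.
\]
Hence $|E(t)^{1/2}-E(0)^{1/2}|\lesssim Y(f)$. As $E(0)=\|xf\|_2^2$, both
inequalities follow.
\end{proof}

\subsection{The wave operator on $\Sigma$}

\begin{proposition}\label{prop:weight}
The operators $\Omega$ and $\Omega^*$ are bounded on $\Sigma$. Consequently,
\begin{gather}
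\|f\|_\Sigma\sim\|f\|_{H^1}+\|\partial_\xi f^\sharp\|_2
\sim\|\langle\xi\rangle f^\sharp\|_2+\|\partial_\xi f^\sharp\|_2,
\label{equiv}\\
\langle t\rangle\|e^{itH}f\|_6+Y(f)\lesssim\|f\|_\Sigma .\label{lin}
\end{gather}
\end{proposition}

\begin{proof}
Boundedness on $H^1$ follows from Lemma~\ref{lem:disp}(a). By density, it remains
to bound $\|x\Omega^*g\|_2$ and $\|x\Omega g\|_2$ for a Schwartz function $g$.

We have $Y(g)<\infty$, by Lemma~\ref{lem:disp}(c) and the embedding
$H^2\subset L^\infty$. Since $\Omega$ is unitary, $\Omega_t^*\to\Omega^*$
strongly as $t\to-\infty$. Fatou's lemma and Lemmas~\ref{lem:pc} and
\ref{lem:disp}(d) give, for $L\ge1$,
\[
\|x\Omega^*g\|_2\lesssim\|xg\|_2+Y(g)
\lesssim L^{3/4}\|g\|_\Sigma+L^{-1/4}\|x\Omega^*g\|_2 .
\]
The left side is finite by the first inequality, so the last term can be absorbed
when $L$ is large. Thus $\Omega^*$ is bounded on $\Sigma$.

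Next, $f=\Omega_tg$ belongs to $\Sigma\cap H^2$, and
$\|f\|_{H^1}\sim\|g\|_{H^1}$ uniformly in $t$. The same two lemmas and the bound
just proved give
\[
\|xf\|_2\lesssim\|xg\|_2+Y(f)\lesssim L^{3/4}\|g\|_\Sigma+L^{-1/4}\|xf\|_2 .
\]
We absorb the last term and let $t\to-\infty$ to obtain
$\|x\Omega g\|_2\lesssim\|g\|_\Sigma$.

Finally, \eqref{equiv} and \eqref{lin} follow from
$\|\partial_\xi f^\sharp\|_2=\|x\Omega^*f\|_2$ and Lemma~\ref{lem:disp}.
\end{proof}

\section{Multilinear analysis with a potential}\label{sec:CM}

In this section $d\ge2$, and $V\in L^{d/2}$ satisfies {\bf H1}--{\bf H3}. The
index $N$ ranges over $2^\Z$. Fix $\theta\in C_c^\infty(B_2(0))$ equal to $1$ on
$B_1(0)$, and let $P_N=\theta(D/N)$ be the \emph{Euclidean} low-frequency
projection.

\subsection{Definitions and first estimates}
For $1<p<\infty$, define $p^*\in(p,\infty]$ by
$\frac1{p^*}=(1-\frac2d)\frac1p$. We use three norms on sequences of functions
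$F=(F_N)$:
\begin{gather*}
\|F\|_{\sS_p}=\Big\|\Big(\sum_N|F_N|^2\Big)^{1/2}\Big\|_p,\qquad
\|F\|_{\sM_p}=\Big\|\sup_N|F_N|\Big\|_p,\\
\|F\|_{\sB_p}=\Big(\sum_NN^{-2}\|F_N\|_{p^*}^p\Big)^{1/p}.
\end{gather*}
Clearly $\|F\|_{\sM_p}\le\|F\|_{\sS_p}$, and $\|P_Nf\|_{\sM_p}\lesssim\|f\|_p$ by
the Hardy--Littlewood maximal theorem. If $\frac1p+\frac1q+\frac1r=1$, H\"older's
inequality in $x$ and $N$ gives
\begin{align}
\sum_N\int|F_NG_NK_N|
&\le\|F\|_{\sS_p}\|G\|_{\sS_q}\|K\|_{\sM_r},\label{SSM}\\
\sum_NN^{-2}\int|VF_NG_NK_N|
&\le\|V\|_{d/2}\|F\|_{\sB_p}\|G\|_{\sB_q}\|K\|_{\sB_r}.\label{BBB}
\end{align}
In \eqref{SSM}, any one of the three factors may carry the maximal norm.

We say that a symbol $a$ has order $-k$ if
$|\partial^\alpha a(\xi)|\le C_\alpha\langle\xi\rangle^{-k-|\alpha|}$ for all
$\alpha$. The next lemma is classical when $V=0$. Part (b) is then a form of
Jawerth's embedding \cite{Ja}, and we prove it by an interpolation argument
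familiar from the heat equation (cf.\ \cite{Gi}).

\begin{lemma}\label{lem:LP}
Let $1<p<\infty$, and let $A_N=a(D/N)$ or $A_N=a(D^\sharp/N)$.
\begin{enumerate}
\item[(a)] If $a$ has order $-1$ and $a(0)=0$, then
$\|A_Nf\|_{\sS_p}\lesssim\|f\|_p$.
\item[(b)] If $a$ has order $-2$, then $\|A_Nf\|_{\sB_p}\lesssim\|f\|_p$.
\end{enumerate}
The constants are bounded by a multiple of the sum of finitely many $C_\alpha$.
\end{lemma}

\begin{proof}
By Khinchine's inequality, a bounded linear operator on $L^p$ acts boundedly on
$\sS_p$. So \eqref{transfer} reduces both parts to the case $A_N=a(D/N)$.

(a) We have $|\xi|^{|\alpha|}|\partial^\alpha a(\xi)|\lesssim
\min(|\xi|,|\xi|^{-1})$. Hence $\sum_N\pm a(\xi/N)$ satisfies the hypotheses of
Mikhlin's multiplier theorem uniformly in the signs, and Khinchine's inequality
gives the claim.

(b) The kernel of $a(D)$ decays rapidly at infinity, and it is
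$O(|x|^{2-d-\delta})$ near $0$ for every $\delta>0$. It therefore belongs to
$L^\sigma$ if $0\le1-\frac1\sigma<\frac2d$. Since
$0<\frac1p-\frac1{p^*}<\frac2d$, Young's inequality gives
\[
c_N(f):=N^{d/p^*}\|A_Nf\|_{p^*}\lesssim N^{d/s}\|f\|_s
\qquad\text{for all $s$ near $p$.}
\]
Give the point $N$ the mass $N^{-d}$. Then $\{N:c_N(f)>\lambda\}$ has mass
$O(\lambda^{-s}\|f\|_s^s)$, so the sublinear map $f\mapsto(c_N(f))$ is of weak
type $(s,s)$. By the Marcinkiewicz theorem it is of strong type $(p,p)$. This is
(b), because $dp/p^*-d=-2$.
\end{proof}

The main point of the section is that distorted and Euclidean projections agree
up to an error in $\sS_q$.

\begin{lemma}\label{lem:compare}
If $\psi\in C_c^\infty(B_2(0))$ and $1<q<\infty$, then, for some $\ell=\ell(d)$,
\[
\|\psi(D^\sharp/N)g-\psi(0)P_Ng\|_{\sS_q}\lesssim\|\psi\|_{C^\ell}\|g\|_q .
\]
\end{lemma}

\begin{proof}
Let $\rho(\xi)=(1+|\xi|^2)^{-1}$, $R_N=\rho(D/N)$ and
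$R_N^\sharp=\rho(D^\sharp/N)$. Lemma~\ref{lem:LP}(a) applies to
$\psi-\psi(0)\rho$ and to $\rho-\theta$. So we need only bound
$(R_N^\sharp-R_N)g$ in $\sS_q$. The resolvent identity reads
$R_N^\sharp-R_N=-N^{-2}R_NVR_N^\sharp$, and $R_N$ has a positive symmetric
kernel. Thus, for $0\le k\in L^{q'}$,
\begin{align*}
\int k\sum_N|(R_N^\sharp-R_N)g|
&\le\sum_NN^{-2}\int|V|\,|R_N^\sharp g|\,R_Nk\\
&\le\|V\|_{d/2}\|R_N^\sharp g\|_{\sB_q}\|R_Nk\|_{\sB_{q'}}
\lesssim\|g\|_q\|k\|_{q'},
\end{align*}
by H\"older's inequality and Lemma~\ref{lem:LP}(b). We conclude by duality and
the inclusion $\ell^1\subset\ell^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CM}}
By \eqref{transfer}, the functions with distorted Fourier transform in
$C_c^\infty(\R^d\setminus\{0\})$ lie in $L^1\cap L^\infty$, and they are dense in
$L^p$ for $1<p<\infty$. We work with such functions. The meaning of the
distribution $\MM$ is that
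\[
\langle\MM,h^\sharp\otimes f^\sharp\otimes g^\sharp\rangle=\int hfg\,dx .
\]
Given $k$, define $h$ by $h^\sharp=\overline{k^\sharp}$. Then
$\Omega^*h(x)=\overline{\Omega^*k(-x)}$, so $\|h\|_r\sim\|k\|_r$, and
\[
\int T(f,g)\bar k\,dx
=\langle\MM,m\cdot(h^\sharp\otimes f^\sharp\otimes g^\sharp)\rangle .
\]
We must bound the right side when $\|f\|_p=\|g\|_q=\|h\|_r=1$.

\subsubsection*{Step 1: separation of variables}
Let $n\in\{2,3\}$ be the number of variables $\Xi=(\xi_1,\dots,\xi_n)$ of $m$.
For $\Xi\ne0$,
\[
1=\sum_N\Big[\prod_j\theta(\xi_j/N)-\prod_j\theta(2\xi_j/N)\Big].
\]
By telescoping, the bracket is a sum of $n$ products $\prod_j\beta_j(\xi_j/N)$.
In each of them, one $\beta_j$ is $\theta-\theta(2\,\cdot)$ and the others are
$\theta$ or $\theta(2\,\cdot)$. On the support of $\prod_j\beta_j(\xi_j)$, the
functions $m(N\Xi)$ agree with a bounded family in
$C_c^\infty((-\pi,\pi)^{nd})$. Expanding in Fourier series, we obtain
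\[
m(\Xi)\prod_j\beta_j(\xi_j/N)
=\sum_{\nu\in\Z^{nd}}c_{N,\nu}\prod_je^{i\nu_j\cdot\xi_j/N}\beta_j(\xi_j/N),
\]
where $\sup_N|c_{N,\nu}|$ decays faster than any power of $|\nu|$. For our
functions $f,g,h$, only finitely many $N$ contribute, and the series converges in
$C_c^\infty$. So we may apply $\MM$ term by term.

After relabeling the three functions, it suffices to prove
\begin{equation}\label{model}
\sum_N\Big|\int f_N\cdot\psi(D^\sharp/N)g\cdot\chi(D^\sharp/N)h\,dx\Big|
\lesssim1,\qquad f_N:=\varphi(D^\sharp/N)f .
\end{equation}
Here $\varphi,\psi\in C_c^\infty(B_2(0))$, $\varphi$ vanishes on $B_{1/2}(0)$,
and either $\chi\in C_c^\infty(B_2(0))$ (if $n=3$) or $\chi\equiv1$ (if $n=2$).
The constant obtained below is a multiple of the product of the $C^\ell$ norms of
$\varphi,\psi,\chi$, for a fixed $\ell$. It thus grows polynomially in $\nu$,
which allows us to sum the series.

\subsubsection*{Step 2: passage to Euclidean projections}
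Put $g_N=P_Ng$ and $h_N=P_Nh$. By Lemmas~\ref{lem:LP} and \ref{lem:compare},
$f_N$ is bounded in $\sS_p$ and $\chi(D^\sharp/N)h$ is bounded in $\sM_r$. By
\eqref{SSM} and Lemma~\ref{lem:compare}, we may therefore replace
$\psi(D^\sharp/N)g$ by $\psi(0)g_N$ in \eqref{model}. If $n=3$, we may then
replace $\chi(D^\sharp/N)h$ by $\chi(0)h_N$ in the same way. We are left with
\[
\sum_N\Big|\int f_Ng_Nh_N\Big|\quad(n=3),\qquad
\sum_N\Big|\int f_Ng_Nh\Big|\quad(n=2).
\]

\subsubsection*{Step 3: three variables}
Write $f_N=N^{-2}HF_N$, where $F_N=(|\cdot|^{-2}\varphi)(D^\sharp/N)f$. Since $H$
is real and symmetric, and $g_Nh_N\in H^2$,
\[
\int f_Ng_Nh_N=N^{-2}\int F_N\big(Vg_Nh_N
-h_N\Delta g_N-2\nabla g_N\cdot\nabla h_N-g_N\Delta h_N\big).
\]
The term containing $V$ is summable by \eqref{BBB} and Lemma~\ref{lem:LP}(b). The
symbols defining $F_N$, $N^{-1}\nabla P_N$ and $N^{-2}\Delta P_N$ vanish at the
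origin. So the other three terms are summable by \eqref{SSM} and
Lemma~\ref{lem:LP}(a).

\subsubsection*{Step 4: two variables}
Write $h=h_N-N^{-2}\Delta k_N$, where $k_N=b(D/N)h$ and
$b(\xi)=(1-\theta(\xi))/|\xi|^2$. The symbol $b$ has order $-2$ and vanishes near
$0$. Step 3 handles $h_N$. For the rest,
\begin{align*}
-N^{-2}\int f_Ng_N\Delta k_N
={}&\int(N^{-2}Hf_N)\,g_Nk_N-N^{-2}\int Vf_Ng_Nk_N\\
&+N^{-2}\int f_N\big(2\nabla g_N\cdot\nabla k_N+k_N\Delta g_N\big).
\end{align*}
Again the term containing $V$ is summable by \eqref{BBB}. The others are summable
by \eqref{SSM}, since Lemma~\ref{lem:LP}(a) applies to $N^{-2}Hf_N$, $k_N$ and
$N^{-1}\nabla k_N$ as well. This proves \eqref{model} and the theorem. \qed

\section{Small-data scattering for the quadratic equation}\label{sec:NLS}

We return to the hypotheses of Section~\ref{sec:lin}.

\subsection{The bilinear estimate}
For $t\ge0$, put
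\[
[g]_t:=\|g\|_{H^1}+\langle t\rangle\|e^{itH}g\|_6,
\]
so that $[g]_t\lesssim\|g\|_\Sigma$ by \eqref{lin}. Let $Z$ be the Banach space
of absolutely continuous functions $f:[0,\infty)\to H^1$ for which
\[
\|f\|_Z:=\sup_{t\ge0}\|f(t)\|_\Sigma
+\int_0^\infty\|e^{itH}f(t)\|_\infty\,dt+\int_0^\infty[f'(t)]_t\,dt<\infty .
\]
In terms of the profile, \eqref{NLS} is the equation $f=u_0-iB(f,f)$, where
\[
B(f,g)(t):=\int_0^te^{-isH}
\Big(\overline{e^{isH}f(s)\cdot e^{isH}g(s)}\Big)\,ds .
\]

\begin{proposition}\label{prop:B}
We have $\|B(f,g)\|_Z\lesssim\|f\|_Z\|g\|_Z$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:NLS}]
By \eqref{equiv} and \eqref{lin}, the constant function $u_0$ has norm
$O(\epsilon)$ in $Z$. The map $B$ is bilinear over $\R$. So, for small
$\epsilon$, Proposition~\ref{prop:B} makes $f\mapsto u_0-iB(f,f)$ a contraction
on a ball of radius $O(\epsilon)$ in $Z$. Let $f$ be its fixed point and
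$u=e^{itH}f$. Then $\|f\|_X\lesssim\epsilon$ by \eqref{equiv}. The decay follows
by interpolating between $\|u\|_2\lesssim\epsilon$ and
$\|u\|_6\lesssim\epsilon\langle t\rangle^{-1}$. Since $f'\in L^1_tH^1_x$, the
profile has a limit $f_\infty$ in $H^1$. Hence
$e^{it\Delta}u(t)=\Omega_{-t}^*f(t)\to\Omega^*f_\infty$ in $L^2$.
\end{proof}

\subsection{Decomposition of $B(f,g)$}
For $f,g\in H^1$ and $z=s+i\tau$ with $\tau\ge0$, define
\[
Q_z(f,g):=e^{-i\bar zH}\Big(\overline{e^{izH}f\cdot e^{izH}g}\Big).
\]
Each of the three propagators contains the factor $e^{-\tau H}$. As
$H^1\subset L^4$, we have $\|Q_z(f,g)\|_2\lesssim\|f\|_{H^1}\|g\|_{H^1}$. The
$L^2$-valued function $z\mapsto Q_z(f,g)$ is continuous for $\tau\ge0$ and
antiholomorphic for $\tau>0$; that is, $\partial_sQ_z=i\partial_\tau Q_z$. This
is where the form $\bar u^2$ of the nonlinearity is used.

Now let $f,g\in Z$, and set
\begin{align*}
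G(s,\tau)&:=Q_{s+i\tau}(f(s),g(s)),\\
R(s,\tau)&:=Q_{s+i\tau}(f(s),g'(s))+Q_{s+i\tau}(g(s),f'(s)).
\end{align*}
Then $B(f,g)(t)=\int_0^tG(s,0)\,ds$, and $\partial_sG=i\partial_\tau G+R$. We
integrate this identity over the triangle $\{\delta<\tau<s<t\}$ and let
$\delta\to0$:
\[
\int_0^t\big(G(t,\tau)-G(\tau,\tau)\big)\,d\tau
=i\int_0^t\big(G(s,s)-G(s,0)\big)\,ds+\int_0^t\!\!\int_0^sR\,d\tau\,ds .
\]
This is the normal form described in Section~\ref{sec:idea}. We write it as
\begin{equation}\label{NF}
-iB(f,g)(t)=\mathbf I(t)-\int_0^t\mathbf{II}(s)\,ds,
\end{equation}
where
\[
\mathbf I(t):=\int_0^tG(t,\tau)\,d\tau,\qquad
\mathbf{II}(s):=(1+i)G(s,s)+\int_0^sR(s,\tau)\,d\tau .
\]

\subsection{Estimates: proof of Proposition \ref{prop:B}}
Let $\kappa(\tau):=\tau^{-3/4}\langle\tau\rangle^{-1/2}$, which is integrable on
$(0,\infty)$.

\begin{lemma}\label{lem:key}
For $0<\tau\le t$, $f\in\Sigma$ and $g\in H^1$,
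\begin{align}
\|Q_{t+i\tau}(f,g)\|_\Sigma&\lesssim\kappa(\tau)\,\|f\|_\Sigma\,[g]_t,
\label{key1}\\
\|e^{itH}Q_{t+i\tau}(f,g)\|_\infty
&\lesssim\tau^{-1/2}\langle t\rangle^{-2}\,\|f\|_\Sigma\,[g]_t .\label{key2}
\end{align}
\end{lemma}

\begin{proof}
Normalize $\|f\|_\Sigma=[g]_t=1$, and put $U=e^{-\tau H}e^{itH}f$ and
$W=e^{-\tau H}e^{itH}g$. By Lemma~\ref{lem:disp}(a),(b) and \eqref{lin},
\begin{equation}\label{UW}
\|U\|_\infty+\|W\|_\infty\lesssim\tau^{-1/4}\langle t\rangle^{-1},\qquad
\|W\|_{H^1}\lesssim1 .
\end{equation}
Since $e^{itH}Q_{t+i\tau}(f,g)=e^{-\tau H}(\overline{UW})$, this gives
\eqref{key2}.

Differentiating $e^{(\pm it-\tau)|\xi|^2}F^\sharp$, and using \eqref{equiv} and
$\tau\le t$, we find
\begin{equation}\label{flow}
\|e^{(\pm it-\tau)H}F\|_\Sigma
\lesssim\|F\|_\Sigma+t\big\||\xi|e^{-\tau|\xi|^2}F^\sharp\big\|_2
\lesssim\|F\|_\Sigma+t\tau^{-1/2}\|F\|_2 .
\end{equation}
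By \eqref{equiv} and Hardy's inequality in $\xi$, both
$\langle\xi\rangle f^\sharp$ and $|\xi|^{-1}f^\sharp$ are bounded in $L^2$. Hence
$\||\xi|^je^{-\tau|\xi|^2}f^\sharp\|_2\lesssim\langle\tau\rangle^{-(j+1)/2}$ for
$j=0,1$. With the first inequality in \eqref{flow}, this yields
\begin{equation}\label{U}
\|U\|_2\lesssim\langle\tau\rangle^{-1/2},\qquad
\|U\|_\Sigma\lesssim1+t\langle\tau\rangle^{-1}
\lesssim\langle t\rangle\langle\tau\rangle^{-1}.
\end{equation}
Now take $F=\overline{UW}$ in \eqref{flow}. The Leibniz rule, \eqref{UW} and
\eqref{U} give
\begin{align*}
\|Q_{t+i\tau}(f,g)\|_\Sigma
&\lesssim\|U\|_\Sigma\|W\|_\infty+\|U\|_\infty\|W\|_{H^1}
+t\tau^{-1/2}\|U\|_2\|W\|_\infty\\
&\lesssim\tau^{-1/4}\langle\tau\rangle^{-1}+\tau^{-1/4}\langle t\rangle^{-1}
+\tau^{-3/4}\langle\tau\rangle^{-1/2}\lesssim\kappa(\tau).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
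Let $\|f\|_Z=\|g\|_Z=1$ and $B=B(f,g)$. We bound the three parts of $\|B\|_Z$ in
turn.

\smallskip\noindent\emph{The weighted norm.}
By \eqref{key1} and the integrability of $\kappa$,
\[
\|\mathbf I(t)\|_\Sigma\lesssim1,\qquad
\int_0^\infty\|\mathbf{II}(s)\|_\Sigma\,ds
\lesssim\int_0^\infty\big(\kappa(s)+[f'(s)]_s+[g'(s)]_s\big)\,ds\lesssim1 .
\]
So \eqref{NF} gives $\sup_t\|B(t)\|_\Sigma\lesssim1$.

\smallskip\noindent\emph{The $L^1_tL^\infty_x$ norm.}
Integrating \eqref{key2} in $\tau$, we get
$\|e^{itH}\mathbf I(t)\|_\infty\lesssim\langle t\rangle^{-3/2}$. By \eqref{NF},
Fubini's theorem and \eqref{lin},
\[
\int_0^\infty\|e^{itH}B(t)\|_\infty\,dt
\lesssim1+\int_0^\infty Y(\mathbf{II}(s))\,ds
\lesssim1+\int_0^\infty\|\mathbf{II}(s)\|_\Sigma\,ds\lesssim1 .
\]

\smallskip\noindent\emph{The time derivative.}
Let $u=e^{itH}f$ and $v=e^{itH}g$. Both are $O(1)$ in $H^1$ and
$O(\langle t\rangle^{-1})$ in $L^6$. Since $B'=e^{-itH}(\overline{uv})$,
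\[
[B'(t)]_t\lesssim\|uv\|_{H^1}+\langle t\rangle\|uv\|_6
\lesssim\|u(t)\|_\infty+\|v(t)\|_\infty .
\]
The integral of the right side is at most $2$, by the definition of $Z$. This
proves the proposition, and with it Theorem~\ref{thm:NLS}.
\end{proof}

\end{document}
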